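\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\bu}{\mathbf u}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\title[Constant anisotropic mean curvature with prescribed topology]
{Embedded surfaces of constant anisotropic mean curvature with prescribed genus and number of ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider an arbitrary smooth elliptic surface energy in $\R^3$, with no symmetry. For every $g\ge0$ and every $k\ge3$ we construct properly embedded surfaces of constant positive anisotropic mean curvature with genus $g$ and $k$ ends. Each end converges exponentially to a periodic annulus. The surfaces consist of Wulff shapes joined by small necks, and their linear theory is inherited from a single operator on the unit sphere.
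\end{abstract}

\maketitle

\section{Introduction}
\subsection{Statement of the main result}

The surface tension of a crystalline material depends on the direction of its boundary. The energy of an oriented surface $\Sigma\subset\R^3$ with unit normal $\nu$ is then
\[
\int_\Sigma F(\nu)\,dA .
\]
We assume that $F$ is smooth and positive on $\R^3\setminus\{0\}$, positively homogeneous of degree one, and \emph{elliptic}: the restriction $A_\nu$ of $D^2F(\nu)$ to $\nu^\perp$ is positive definite for all $\nu\in S^2$. We do not assume that $F$ is even. Put $\xi=\nabla F$. The critical points of the energy under a volume constraint are the surfaces whose anisotropic mean curvature $H_F=\operatorname{div}_\Sigma\xi(\nu)$ is constant. A positive constant can be normalized by a dilation, so we study the equation
\begin{equation}\label{camc}
H_F=2 .
\end{equation}
Its basic solution is the Wulff shape $W=\xi(S^2)$. When $F(x)=|x|$ this is the unit sphere, and \eqref{camc} is the constant mean curvature (CMC) equation.

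Properly embedded CMC surfaces of finite topology have been studied extensively. Meeks \cite{Me} showed that none has exactly one end. Korevaar, Kusner and Solomon \cite{KKS} showed that those with two ends are Delaunay surfaces, and that in general every end is asymptotic to one. Kapouleas \cite{Ka} obtained surfaces with three or more ends by gluing spheres and Delaunay pieces along balanced graphs, and another construction is due to Mazzeo and Pacard \cite{MP}. Most of these surfaces are only known to be Alexandrov embedded. Breiner and Kapouleas \cite{BK} produced a large class of embedded ones, and Kleene \cite{Kl} obtained embedded CMC surfaces of any genus with any number $k\ge4$ of ends.

For general $F$ the rigidity theorems have counterparts. A closed solution of \eqref{camc} is a translate of $W$ if it is stable \cite{Pa}, embedded \cite{HLMG}, or of genus zero \cite{KP10}. G\'alvez, Mira and Tassi \cite{GMT} extended Meeks' theorem to Wulff shapes with three independent reflection symmetries. Much less is known about existence. Min-max methods give solutions in closed manifolds \cite{DD}. In $\R^3$, apart from cylinders, the noncompact examples of \cite{KP05,KP08,KuP} come from ordinary differential equations and require Wulff shapes of a special form. To our knowledge it has been open whether, for a general $F$, there is any properly embedded solution of finite topology with more than two ends. Our main result shows that all such topological types occur.

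\begin{theorem}\label{main}
Let $F$ be as above, and let $g\ge0$ and $k\ge3$ be integers. For all sufficiently small $\ve>0$ there is a smooth, connected, properly embedded surface $\Sigma_\ve\subset\R^3$ with $H_F=2$, of genus $g$ and with exactly $k$ ends. Each end converges exponentially, in $C^2$, to an embedded, singly periodic annulus with $H_F=2$ whose necks have size comparable to $\ve$.
\end{theorem}

By \cite{Me,KKS}, the statement cannot be extended to $k=1$, or to $k=2$ and $g>0$, even for the area functional. We do not study these two cases for other integrands. Note that the theorem includes $k=3$ in every genus, which is not covered by \cite{Kl} when $F(x)=|x|$.

The proof follows the scheme of Kapouleas \cite{Ka}: we solve the equation modulo finitely many multipliers on each piece, and remove the multipliers by a balancing formula. The weighted spaces, enlarged by translations, are of the kind used in \cite{KMP,MP}. There are two difficulties to overcome.

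First, there is no explicit catenoid or Delaunay surface, and variables do not separate. We use the support function, as Koiso and Palmer do in \cite{KP10}. It identifies the Jacobi operators of the Wulff shape and of the neck with one operator on $S^2$, whose spectrum was analyzed by Hilbert. The neck itself is the gradient of a Green function of this operator (Section \ref{sec:cat}).

Second, three ends lead to a triangular network, and at its corners two Wulff shapes touch in the limit. As Breiner and Kapouleas observed in the CMC case \cite{BK}, the necks lengthen a chain by an amount of order $\ve\log(1/\ve)$ per period, and this can open a gap. We preserve the gap while raising the genus by using chords with much smaller necks. This requires an estimate of the periods with an error $O(\ve)$, which is proved in Section \ref{sec:steps}.

Throughout, $C$ and $c$ are positive constants independent of $\ve$, and $\gamma\in(0,1)$ is a fixed H\"older exponent. We fix a smooth function $\eta$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We write
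\begin{equation}\label{scales}
\lambda=\ve\log(1/\ve),\qquad t=\ve\sqrt{\log(1/\ve)},\qquad\text{so that}\quad \ve\ll t\ll\lambda .
\end{equation}

\section{Preliminaries}

\subsection{The Wulff shape and the flux}

The surface $W$ bounds the convex body $\mathcal W$ with support function $F$, and its outer normal at $\xi(n)$ is $n$. Consider a graph $\{y+U(y)n:y\in n^\perp\}$, with normal pointing to the side of $n$. Its anisotropic mean curvature is
\begin{equation}\label{graph}
H_F=-F_{ij}(n-\nabla U)\,U_{ij},
\end{equation}
where the indices refer to $n^\perp$. Near the origin, $W-\xi(n)$ is the graph of a function
\[
\omega_n(y)=-\tfrac12|y|_n^2+O(|y|^3),\qquad |y|_n^2:=A_n^{-1}y\cdot y .
\]

For an immersion $X$ we have $d\big[(\xi(\nu)-X)\times dX\big]=(H_F-2)\,\nu\,dA$. The \emph{flux} along a closed curve is
\[
\oint(\xi(\nu)-X)\times dX .
\]
It is invariant under translations, and where $H_F=2$ it depends only on the homology class of the curve, as in \cite{KKS}. On a graph we always take the flux along a counterclockwise circle $|y|=\rho$. Its component orthogonal to $n$ is $n\times\oint[(\xi\cdot n-2U)\,dy-\xi^\top dU]$, where $\xi^\top$ is the projection of $\xi(\nu)$ to $n^\perp$. Expanding $\xi(n-\nabla U)$, we can write this component as
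\begin{equation}\label{hflux}
n\times\oint\Big[(A_n\nabla U)\,dU-\big(\tfrac12A_n\nabla U\cdot\nabla U+2U\big)dy+O(|\nabla U|^3)\,|dy|\Big].
\end{equation}

Let $|\cdot|_K$ be the norm with unit ball $K=\mathcal W-\mathcal W$. Its dual norm and the gradient of the latter are
\[
G(v)=F(v)+F(-v),\qquad d(v)=\xi(v)-\xi(-v).
\]
The bodies $\mathcal W$ and $\mathcal W+x$ are disjoint if $|x|_K>1$. If $x=d(v)$ they meet only at $\xi(v)$. Both norms are smooth away from $0$, and their unit spheres have positive curvature. The gradient of $|\cdot|_K$ at $d(v)$ is $v/G(v)$. For $v\neq0$ we have $v\cdot x\le G(v)|x|_K$, with equality only if $x$ is a nonnegative multiple of $d(v)$. Taking $x=d(v)-d(v')$ gives
\begin{equation}\label{sep}
v\cdot d(v')\le0\quad\Longrightarrow\quad|d(v)-d(v')|_K>1 .
\end{equation}
Integrating $D^2G$ along a segment gives
\begin{equation}\label{mono}
z\cdot\big(d(v+z)-d(v)\big)\ge c\,\frac{|z\times v|^2}{|v|^3}\qquad\text{for }|z|\le\tfrac12|v| .
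\end{equation}

\subsection{The Hilbert operator}

We extend a function $h$ on $S^2$ homogeneously of degree one, and let $B[h]=\nabla_{S^2}^2h+hI$ be the restriction of $D^2h(\nu)$ to $\nu^\perp$. Thus $A=B[F]$. Define
\[
\cH h=\tr\big(\cof(A)\,B[h]\big).
\]
The cofactor tensor of any $B[h]$ is divergence free. Hence $\int_{S^2}h_1\tr(\cof(B[h_2])B[h_3])$ is symmetric in $h_1,h_2,h_3$, and $\cH$ is elliptic and self-adjoint.

Where $B[h]$ is invertible, the Euclidean gradient $\nabla h:S^2\to\R^3$ is an immersion with normal $\nu$ and differential $B[h]$. Its anisotropic mean curvature is
\begin{equation}\label{support}
H_F=\tr(A\,B[h]^{-1})=\cH h/\det B[h].
\end{equation}
A variation with normal component $\phi$ changes the support function $h$ by $\phi$. The linearization of $H_F$ is therefore
\begin{equation}\label{jacobi}
-\cH\phi/\det A\quad\text{on }W,\qquad\qquad \cH\phi/\det B[h]\quad\text{if }\cH h=0 .
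\end{equation}
Near $n\in S^2$ we use the coordinate $p\in n^\perp$, with $\nu=(n+p)/|n+p|$, and put $\hat h(p)=h(n+p)$. Then
\begin{equation}\label{gnom}
\cH h=|n+p|^4\,(\cof D^2\hat F)^{ij}\,\hat h_{ij}.
\end{equation}

The next lemma is due to Hilbert \cite[Ch.~XIX]{Hi}. We recall its short proof.

\begin{lemma}\label{hilbert}
The kernel of $\cH$ consists of the linear functions, and $\cH$ has exactly one positive eigenvalue.
\end{lemma}
\begin{proof}
If $\cH h=0$, then $\det B[h]\le0$, with equality only where $B[h]=0$. By symmetry $2\int F\det B[h]=\int h\,\cH h=0$, so $B[h]\equiv0$ and $h$ is linear. The dimension of the kernel is thus constant along the segment joining $F$ to $|x|$. So is the number of positive eigenvalues, which equals one for $\Delta_{S^2}+2$.
\end{proof}

We will use the following standard fact. Let $\mu\notin\mathbb Z$ and $|\varphi|\le|y|^{\mu-2}$ on $\R^2\setminus\{0\}$. Then $\Delta\phi=\varphi$ has a solution, linear in $\varphi$, with
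\begin{equation}\label{potential}
|\phi|+|y||\nabla\phi|\le C_\mu|y|^\mu .
\end{equation}
It is given by the logarithmic potential, after removing from the kernel the finitely many terms of its expansion that would make the integral diverge.

For a finite set $\Lambda\subset S^2$, let $C^{j,\gamma}_\mu$ be the scale invariant H\"older space of functions on $S^2\setminus\Lambda$ of size $\operatorname{dist}(\cdot,\Lambda)^\mu$. Let $\eta_n$, $n\in\Lambda$, be cutoff functions with disjoint supports, equal to $1$ near $n$. Let $\chi\ge0$ be smooth, not identically zero, and zero near $\Lambda$.

\begin{lemma}\label{weighted}
\begin{itemize}
\item[(i)] Write $\tilde\phi=\phi+\sum s_n\eta_n$. For every $j\ge0$ the map
\[
(\phi,s,m)\longmapsto\Big(\cH\tilde\phi-\chi\,m\cdot\nu,\ \int\tilde\phi\,\nu\Big)
\]
is an isomorphism from $C^{j+2,\gamma}_{3/4}\times\R^\Lambda\times\R^3$ onto $C^{j,\gamma}_{3/4-2}\times\R^3$.
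\item[(ii)] The map $(\phi,m)\mapsto\cH\phi-\chi\,m\cdot\nu$ from $C^{2,\gamma}_{-3/4}\times\R^3$ to $C^{0,\gamma}_{-3/4-2}$ has a bounded right inverse.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{gnom}, after a linear change of variables $\cH$ is a small perturbation of $\Delta$ on a small disc around each $n\in\Lambda$. Using \eqref{potential}, Schauder estimates and a Neumann series, we solve the equation on these punctured discs with weight $\pm3/4$. After cutting off these solutions, we are left with a right hand side that is H\"older on $S^2$. The matrix $\int\chi\,\nu\otimes\nu$ is invertible, so a unique choice of $m$ makes the right hand side orthogonal to the linear functions. Lemma \ref{hilbert} then gives a solution on $S^2$. It belongs to $C^{2,\gamma}_{-3/4}$, and near each $n$ it is a constant plus an element of $C^{j+2,\gamma}_{3/4}$. We may add a linear function to it. This proves (ii) and the surjectivity in (i).

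An element of the kernel in (i) satisfies $\cH\tilde\phi=\chi\,m\cdot\nu$ on all of $S^2$ in the sense of distributions. Pairing with linear functions gives $m=0$. Then $\tilde\phi$ is linear and orthogonal to linear functions, so it vanishes.
\end{proof}

\subsection{Anisotropic catenoids}\label{sec:cat}

Fix $v\ne0$, and fix $\chi$ as above, vanishing near $\pm v/|v|$. For $V=(V_+,V_-)$ close to $(v,-v)$ put $n_\pm=V_\pm/|V_\pm|$. Let $h_V$ be the solution, orthogonal to the linear functions, of
\[
\cH h_V=|V_+|\,\delta_{n_+}+|V_-|\,\delta_{n_-}+\chi\,m_V\cdot\nu,
\qquad m_V=-\Big(\int\chi\,\nu\otimes\nu\Big)^{-1}(V_++V_-).
\]
We define
\[
\mathcal C_V=\nabla h_V:S^2\setminus\{n_+,n_-\}\to\R^3,\qquad a_\pm=\frac{|V_\pm|}{2\pi\sqrt{\det A_{n_\pm}}} .
\]
We identify $n_\pm^\perp$ with $\R^2$ by oriented isometries depending smoothly on $V$. Derivatives in $V$ are always taken at a fixed point of $\R^2$.

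\begin{lemma}\label{catenoid}
\begin{itemize}
\item[(i)] A punctured neighbourhood of $n_\pm$ is mapped by $\mathcal C_V$ diffeomorphically onto the graph, over the exterior of a disc in $n_\pm^\perp$, of a function
\begin{equation}\label{end}
c_\pm(y)=-a_\pm\log|y|_{n_\pm}+b_\pm+O(|y|^{-3/4}).
\end{equation}
The constant $b_\pm$ is smooth in $V$. The expansion can be differentiated in $V$, and in $y$ with a gain of $|y|^{-1}$ for each derivative. On this end $\oint\xi(\nu)\times dX=V_\pm$.
\item[(ii)] For $V=(v,-v)$ the map $\mathcal C_V$ is a proper embedding with $H_F=0$. For nearby $V$ it is an immersion with $H_F=\mu_V(m_V)$, where $\mu_V(m):=\chi\,(m\cdot\nu)/\det B[h_V]$.
\end{itemize}
\end{lemma}
\begin{proof}
We omit the subscripts $\pm$. By \eqref{gnom}, applying $\cH$ to $a\log(A_np\cdot p)^{1/2}$ gives $|V|\delta_n+O(|p|^{-1})$. Subtract cutoff copies of these two functions from $h_V$. Then pull back by a smooth family of diffeomorphisms of $S^2$ that are rotations near $\pm v/|v|$ and move these points to $n_\pm$. Lemma \ref{weighted}(i) gives
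\[
\hat h_V(p)=a\log(A_np\cdot p)^{1/2}+\mathrm{const}+O(|p|^{3/4}),
\]
with all derivatives and with smooth dependence on $V$. The components of $\nabla h_V$ along $n^\perp$ and $n$ are
\[
y=\nabla\hat h_V=\frac{aA_np}{A_np\cdot p}+O(|p|^{-1/4}),\qquad \hat h_V-p\cdot\nabla\hat h_V .
\]
The first is a perturbation of an inversion. Eliminating $p$ gives \eqref{end}. On the end $H_F=0$, so $\xi(\nu)\times dX$ is closed and its period can be computed at infinity. It equals $n$ times the outward flux of the vector field $aA_n\nabla\log|y|_n=ay/|y|_n^2$. This flux is $2\pi a\sqrt{\det A_n}=|V|$, which proves (i).

Now let $V=(v,-v)$, so that $m_V=0$. Fix $x\in\R^3$ and put $\phi=h_V-x\cdot\nu$. This function solves $\cH\phi=0$ away from the poles $n_\pm$, and tends to $-\infty$ at both.

We claim that $\phi$ has at most three nodal domains. Otherwise two of them, $\Omega_1$ and $\Omega_2$, stay away from the poles. The quadratic form of $\cH$ vanishes on the span of $\phi1_{\Omega_1}$ and $\phi1_{\Omega_2}$ in $H^1(S^2)$. Some nonzero element of this span is orthogonal to the eigenfunction with positive eigenvalue. By Lemma \ref{hilbert} it is linear. But it vanishes near the poles, a contradiction.

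A nontrivial solution of an elliptic equation with smooth coefficients on a connected surface vanishes to finite order at each point. Near a zero of order $j$, its zero set consists of $2j$ arcs issuing from that point \cite{Be,Ch}. By Euler's formula, if $\phi$ has zeros then it has at least $2+\sum(j-1)$ nodal domains, the sum being taken over the zeros of order $j\ge2$. Hence $\sum(j-1)\le1$. Now $\mathcal C_V(\nu)=x$ exactly when $\phi$ vanishes at $\nu$ to order at least two. The order is at least three exactly when, in addition, $B[h_V](\nu)=0$. Since $x$ is arbitrary, $\mathcal C_V$ is injective and $B[h_V]$ never vanishes. As $\cH h_V=0$, it follows that $\det B[h_V]<0$. The remaining assertions follow from (i), continuity and \eqref{support}.
\end{proof}

\subsection{The network}\label{sec:net}

We construct a connected network $\Gamma\subset\R^3$ with first Betti number $g$. It consists of finitely many segments (edges) and $k$ rays, which meet only at common endpoints. The rays have pairwise distinct directions. Each edge or ray carries a \emph{force} $v\ne0$ and has direction $d(v)$; reversing the orientation changes $v$ to $-v$.

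Call $(w_1,w_2,w_3)$ a \emph{tripod} if $w_1+w_2+w_3=0$ and $G(w_1)=G(w_2)=G(w_3)>0$. By the intermediate value theorem any $w_1\neq0$ belongs to a tripod. The vectors of a tripod are pairwise nonparallel, so $|w_l\cdot d(w_j)|<G(w_j)$ for $l\ne j$. Since $\sum_lw_l\cdot d(w_j)=0$, we get
\begin{equation}\label{tripod}
w_i\cdot d(w_j)<0\qquad(i\ne j).
\end{equation}
For $g=0$ and $k=3$ we take three rays from the origin whose forces form a tripod.

Let $g\ge1$ and $k=3$. Choose $d_1,d_2,d_3$ with $|d_i|_K=1$ and $d_1+d_2+d_3=0$, and choose $v_i$ with $G(v_i)=1$ and $d(v_i)=d_i$. Indices are taken modulo $3$. As before,
\begin{equation}\label{obtuse}
v_i\cdot d_j<0\qquad(i\ne j).
\end{equation}
Put $P_j=jd_1$ and $P'_j=-jd_3$ for $0\le j\le g$. The network consists of the following.
\begin{itemize}
\item[(1)] The \emph{sides} $P_0P_g$, $P_gP'_g$ and $P'_gP'_0$ of a triangle, with forces $v_1$, $v_2$ and $v_3$. The first and third sides are divided into edges by the points $P_j$ and $P'_j$.
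\item[(2)] The \emph{chords} $P_jP'_j$ for $1\le j\le g-1$, with forces $jv_2$.
\item[(3)] A ray with force $v_i-v_{i+1}$ at the corner where side $i$ ends and side $i+1$ begins.
\end{itemize}
Let $w$ be the force of the ray at a corner $P$. By \eqref{obtuse}, the function $w\cdot x$ decreases along both sides leaving $P$. So its maximum on the triangle is attained only at $P$, and the ray meets the triangle only there. If $w'$ and $P'$ belong to another corner, then $w\cdot(P-P')>0$ and $w'\cdot(P'-P)>0$. In particular the two rays have different directions. They are also disjoint. Indeed, if $P+s\,d(w)=P'+s'd(w')$ with $s,s'\ge0$, then multiplying by $w$ gives $s'>s$, and multiplying by $w'$ gives $s>s'$.

To increase $k$ by one, cut a ray with force $v$ at an interior point. Replace its unbounded part by two rays with forces $w_2,w_3$, where $w_2+w_3=v$ and $(-v,w_2,w_3)$ is so close to a tripod that \eqref{tripod} holds. The directions in which a new ray would meet the network, or be parallel to another ray, lie in finitely many planes. Since $d$ is a submersion onto $\partial K$, a generic $w_2$ avoids them.

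By construction and by \eqref{sep}, the network has the following properties.
\begin{itemize}
\item[(N1)] At each vertex the outgoing forces, those of chords excluded, add up to zero.
\item[(N2)] Two outgoing directions $x,x'\in\partial K$ at a vertex satisfy $|x-x'|_K>1$, except for the pairs $\{d_i,-d_j\}$ with $i\ne j$ at the corners and at the ends of the chords. For these \emph{exceptional pairs}, $|x-x'|_K=1$.
\item[(N3)] The path distance in $\Gamma$ is comparable to the Euclidean distance.
\end{itemize}

\section{Proof of Theorem \ref{main}}

\subsection{The approximate surfaces}

Let $\cG$ be the graph obtained from $\Gamma$ by dividing each edge $e$ into $N_e\ge2$ links and each ray into infinitely many links. The integers $N_e$ will be chosen in Section \ref{sec:close}, and no constant depends on them. We also allow $\cG$ to be a bi-infinite chain of links carrying one of the forces of $\Gamma$.

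The vertices of $\cG$ are called \emph{nodes}. An oriented link $\alpha$ belongs to the node from which it issues, and $\bar\alpha$ is its reverse. It inherits a force $v_\alpha=-v_{\bar\alpha}$ from $\Gamma$. We give it the scale
\[
\tau_\alpha=t\ve\quad\text{on chords},\qquad\tau_\alpha=\ve\quad\text{elsewhere},
\]
and often write just $\tau$. Note that $\ve^2\le\tau\le\ve$.

The parameters are vectors $V=(V_\alpha)$ with $|V-v|:=\sup_\alpha|V_\alpha-v_\alpha|\le2\varrho$, where $\varrho$ is a small constant to be fixed. We do not require $V_{\bar\alpha}=-V_\alpha$. To each node we assign a copy of $W$, punctured at the points $\xi(n_\alpha)$, where $n_\alpha=V_\alpha/|V_\alpha|$. To each link we assign $\tau\,\mathcal C_{(V_\alpha,V_{\bar\alpha})}$. We write $\omega_\alpha$ for $\omega_{n_\alpha}$, and $c_\alpha,a_\alpha,b_\alpha$ for the data of the end with normal $n_\alpha$. At $V=v$ there are only finitely many different models, and we make the same choices on identical ones.

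Fix $\delta$ small, so that the parts of $W$ over the discs $|y|\le3\delta$ at its punctures are disjoint graphs with $\omega_\alpha\le-c|y|^2$. Fix $R$ large, so that the ends of each $\mathcal C_V$ are graphs over $|y|\ge R/2$ on which $\chi=0$. We parametrize each model by the corresponding model at $V=v$, smoothly in $V$, keeping the coordinate $y$ fixed on these graphs. We also choose a transversal vector field $Z$ on each model, smooth in $V$ and equal to $n_\alpha$ on these graphs.

Put
\[
\tilde c_\alpha(y)=\tau c_\alpha(y/\tau)+\tau a_\alpha\log(1/\tau)-\tau b_\alpha
=-\tau a_\alpha\log|y|_{n_\alpha}+O\big(\tau(\tau/|y|)^{3/4}\big).
\]
The \emph{core} of a neck is what remains after removing the regions $|y|>R\tau$ from its ends. We remove the disc $|y|<2\delta$ around each puncture of $W$, and join $W$ to the core by the graph of
\begin{equation}\label{composite}
U_V=\Big(1-\eta\big(\tfrac{|y|}{R\tau}\big)\Big)\omega_\alpha+\eta\big(\tfrac{|y|}\delta\big)\tilde c_\alpha,\qquad R\tau\le|y|\le2\delta .
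\end{equation}
This defines an oriented surface $M$, independent of $V$. It is the boundary of a regular neighbourhood of $\cG$. If $\cG$ comes from $\Gamma$, then $M$ has genus $g$ and $k$ ends. We also obtain an immersion $X_V$, defined locally up to translations.

Let $r$ be a smooth weight on $M$, equal to $|y|$ on the annuli, comparable to $\tau$ on the cores and comparable to $1$ elsewhere. It is the restriction of similar weights on the models. The metric $r^{-2}|dX_v|^2$ has uniformly bounded geometry. We let $\|u\|_j$ be the supremum over $M$ of $r^{-3/4}$ times the local $C^{j,\gamma}$ norm of $u$ in this metric.

The unknown is $\bu=(u,s,m)$. Here $u$ is a function on $M$, $s=(s_\alpha)$ is a family of numbers, and $m$ consists of one vector for each node and one for each unoriented link. We put $\|\bu\|=\|u\|_2+\sup|s|+\sup|m|$. On a Wulff shape with its annuli, in the coordinates of $W$, we set
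\[
X=X_V+uZ+\sum_\alpha s_\alpha\eta(|y|/\delta)\,n_\alpha .
\]
On a core with the parts $r\le\delta$ of its annuli, in the coordinates of the catenoid, we set $X=X_V+uZ$. On the overlap the first expression exceeds the second by the constant vector
\begin{equation}\label{T}
T_\alpha=\xi(n_\alpha)+\big(\tau a_\alpha\log(1/\tau)-\tau b_\alpha+s_\alpha\big)n_\alpha .
\end{equation}
So $dX$ is defined on all of $M$. We call $D_\alpha=T_\alpha-T_{\bar\alpha}$ the \emph{step} along $\alpha$. If the steps add up to zero around each cycle of $\cG$, then $dX$ integrates to a map $M\to\R^3$. In that case the Wulff shape of node $i$ is translated by a vector $x_i$, and $x_j-x_i=D_\alpha$ when $\alpha$ goes from $i$ to $j$.

On the Wulff shape of node $i$, fix a nonzero smooth function $\chi_i\ge0$ supported outside the discs. Let $\nu_i$ be the normal of that Wulff shape at $V=v$. Define
\[
\cN(V,\bu)=r^2\Big[H_F(X)-2-\sum_{\text{nodes}}\chi_i\,m_i\cdot\nu_i-\sum_{\text{links}}\tau^{-1}\mu_V\big(m_V+\tau^{-1/4}m\big)\Big].
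\]
In the last sum, $\mu_V$, $m_V$ and $m$ are those of the link, and each term is supported in its core.

\begin{lemma}\label{nonlinear}
For $|V-v|\le2\varrho$ and $\|\bu\|\le\ve^{3/4}$, with values measured in $\|\cdot\|_0$,
\[
\|\cN(V,0)\|+\|D_V\cN(V,0)\|\le C\ve,\qquad\|D_VD_\bu\cN\|\le C,\qquad\|D^2_\bu\cN\|\le C\ve^{-1/2}.
\]
Moreover $|\cN(V,0)|+|D_V\cN(V,0)|\le C\tau r$ on each annulus.
\end{lemma}
\begin{proof}
On the annuli, $|\nabla^j\omega_\alpha|\le Cr^{2-j}$ and $|\nabla^j\tilde c_\alpha|\le C\tau r^{-j}$ for $j\ge1$. The graphs of $\omega_\alpha$ and $\tilde c_\alpha$ have $H_F=2$ and $H_F=0$ respectively. By \eqref{graph}, for $2R\tau\le r\le\delta$,
\[
|H_F(X_V)-2|\le C\big(|\nabla\tilde c_\alpha||\nabla^2\omega_\alpha|+|\nabla\omega_\alpha||\nabla^2\tilde c_\alpha|\big)\le C\tau/r .
\]
For $\delta\le r\le2\delta$ the error is $O(\tau)$. On the core and for $r\le2R\tau$, the bracket in $\cN(V,0)$ is $O(1)$. Elsewhere it vanishes. Thus $|\cN(V,0)|\le C\tau r\le C\ve r^{3/4}$. The bounds we used, and the identities for $H_F$, hold for all $V$ and may be differentiated. This gives the estimates of $\cN(V,0)$.

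On a ball of fixed size in the metric $r^{-2}|dX_v|^2$, dilate by the inverse of the value of $r$ at its centre. The maps $X_V$ become uniformly nondegenerate immersions. Modulo translations, they are bounded in every $C^j$ together with their derivatives in $V$. The perturbation has $C^{2,\gamma}$ norm at most $Cr^{-1/4}\|\bu\|$, again modulo translations, and $r^{-1/4}\le C\ve^{-1/2}$. Since $rH_F$ is a smooth function of the $2$-jet of the dilated map, the other two estimates follow. Only boundedly many parameters enter at each point, so all bounds are uniform in the supremum norms.
\end{proof}

\subsection{Mapping properties of the linearized operator}

Let $L=D_\bu\cN(v,0)$.

\begin{lemma}\label{parametrix}
There is a linear map $\varphi\mapsto\bu=\cP\varphi$ such that
\[
\|\cP\varphi\|\le C\|\varphi\|_0,\qquad\|L\cP\varphi-\varphi\|_0\le\frac{C}{\log(1/\ve)}\|\varphi\|_0 .
\]
On each piece of $M$, $\cP\varphi$ depends only on the values of $\varphi$ on that piece and the adjacent ones.
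\end{lemma}
\begin{proof}
Consider the same linearization on the models. On a punctured Wulff shape, $r$ is comparable to the distance from $\nu$ to the punctures, and $n_\alpha\cdot\nu=1+O(r^2)$. By \eqref{jacobi} and Lemma \ref{weighted}(i), the linearization in $(u,s,m)$ has a bounded right inverse for the weight $r^{3/4}$. On an end of $\mathcal C_{(v,-v)}$ we have $|y|\simeq|p|^{-1}$ and $-\det B[h_V]\simeq|p|^{-4}$. By \eqref{jacobi} and Lemma \ref{weighted}(ii), the linearization in $(u,m)$ has a bounded right inverse for the weight $|y|^{3/4}$. Its norm is unchanged by the dilation by $\tau$, thanks to the factor $\tau^{-1/4}$ in the definition of $\cN$.

Split $\varphi$ on each annulus by means of $\eta(r/\sqrt\tau)$. Extend the inner parts by zero to the catenoids and the outer parts by zero to the Wulff shapes, and solve on the models. Multiply the function $u$ found on a catenoid by a cutoff equal to $1$ for $r\le2\sqrt\tau$ and to $0$ for $r\ge\tau^{1/4}$. Multiply the function $u$ found on a Wulff shape by a cutoff equal to $1$ for $r\ge\sqrt\tau$ and to $0$ for $r\le\tau^{3/4}$. We take these cutoffs to be slowly varying functions of $\log r$, with derivatives $O(1/\log(1/\ve))$. Adding the results and keeping $s$ and $m$ defines $\cP\varphi$.

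The commutators with the cutoffs contribute $O(1/\log(1/\ve))\|\varphi\|_0$. On the support of a catenoid cutoff, the coefficients of $L$ differ from those of the model by $O(r)=O(\tau^{1/4})$. On the support of a Wulff cutoff they differ by $O(\tau/r)=O(\tau^{1/4})$. The term containing $s_\alpha$ is a translation for $r\le\delta$. There it is annihilated by both operators, and elsewhere it produces an error $O(\tau|s_\alpha|)$. Each point meets boundedly many supports, and the lemma follows.
\end{proof}

\subsection{Solutions with prescribed fluxes}

\begin{proposition}\label{glue}
There is $\varrho>0$ such that the following holds for small $\ve$. Let $f=(f_\alpha)$ satisfy
\begin{equation}\label{balance}
|f-v|\le\varrho,\qquad f_{\bar\alpha}=-f_\alpha,\qquad\sum_{\alpha\text{ at }i}\tau_\alpha f_\alpha=0\quad\text{for each node }i .
\end{equation}
Then there is $(V,\bu)$, depending continuously on $f$, with
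\begin{equation}\label{crude}
\|\bu\|\le C\ve,\qquad|V_\alpha-f_\alpha|\le C\ve\tau_\alpha^{-1/4},
\end{equation}
such that $H_F(X)=2$ and the flux on the annulus $\alpha$ is $\tau_\alpha f_\alpha$.

If $\cG$ is a bi-infinite chain and $f=v$, the solution is periodic. If $f_\alpha=v_\alpha$ along a ray, the corresponding end converges exponentially to a translate of the periodic solution with the same force.
\end{proposition}
\begin{proof}
Write the flux along the circle $r=R\tau$ of the annulus $\alpha$ as $\tau(V_\alpha+\Psi_\alpha(V,\bu))$. On this circle $X/\tau$ differs from $\mathcal C_V$ by $O(\tau^{-1/4}\|\bu\|)$ in $C^1$, and $\oint X\times dX=O(\tau^2)$. By Lemma \ref{catenoid}(i),
\[
|\Psi_\alpha|+|D_V\Psi_\alpha|\le C(\tau+\tau^{-1/4}\|\bu\|),\qquad|D_\bu\Psi_\alpha|\le C\tau^{-1/4}.
\]
Let $C_0\ve$ be the bound for $\|\cN(V,0)\|_0$ in Lemma \ref{nonlinear}. On the set $|V-v|\le2\varrho$, $\|\varphi\|_0\le2C_0\ve$, consider the map
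\[
\mathcal T(V,\varphi)=\big(f-\Psi(V,\cP\varphi),\ \varphi-\cN(V,\cP\varphi)\big).
\]
By Lemmas \ref{nonlinear} and \ref{parametrix}, the derivative of the second component in $\varphi$ has norm at most $C(1/\log(1/\ve)+\varrho+\ve^{1/2})$. This is at most $1/4$ if $\varrho$ and $\ve$ are small. Its derivative in $V$ is at most $C_1\ve$ for some $C_1$. In the first component, $\Psi$ and its derivative in $V$ are $O(\ve^{1/2})$, and its derivative in $\varphi$ is $O(\ve^{-1/2})$. Hence $\mathcal T$ preserves the set, and it is a contraction with constant $1/2$ for the norm $\max(4C_1\ve|V|,\|\varphi\|_0)$. Its fixed point is continuous in $f$. With $\bu=\cP\varphi$, it satisfies \eqref{crude} and $\cN(V,\bu)=0$, and it has the prescribed fluxes along the circles $r=R\tau$.

These circles cut $M$ into cores and Wulff pieces. By \eqref{balance} and Stokes' theorem, $\int(H_F-2)\nu\,dA=0$ on each of them. On a Wulff piece this says that $\int\chi_i(m_i\cdot\nu_i)\nu\,dA=0$. The matrix acting on $m_i$ is close to a definite one when $\varrho$ and $\ve$ are small, so $m_i=0$. In the same way $m_V+\tau^{-1/4}m=0$ on each core. Thus $H_F=2$, and the surface is smooth by elliptic regularity.

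For a bi-infinite chain with $f=v$, the map $\mathcal T$ commutes with the shift. Its unique fixed point is therefore periodic. Finally, consider a ray. Let $\Delta_j$ be the norm of the difference between our fixed point and the periodic one, computed on the pieces beyond the $j$-th node. The map $\mathcal T$ and all the estimates above are local. So there is a fixed $j_0$ such that $\Delta_{j+j_0}\le\Delta_j/2$ for all $j\ge1$. Hence $dX$ converges exponentially in $C^{1,\gamma}$ to the differential of the periodic solution. Integration gives the last assertion.
\end{proof}

\subsection{A sharp estimate of the steps}\label{sec:steps}

The bound \eqref{crude} determines the steps only up to an error much larger than $\lambda$. We now improve it. Write the step of the periodic solution with force $v$ and scale $\ve$ as $d(v)+E(v)$. With $n=v/|v|$, put
\[
\kappa(v)=\frac{|v|^2}{2\pi}\Big(\frac1{\sqrt{\det A_n}}+\frac1{\sqrt{\det A_{-n}}}\Big)>0 .
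\]
For this solution, \eqref{crude} gives $n_\alpha=n+O(\ve^{3/4})$ and $n_{\bar\alpha}=-n+O(\ve^{3/4})$. The point $\xi(\pm n)$ maximizes $\pm v\cdot x$ on $W$. Hence $v\cdot(\xi(n_\alpha)-\xi(n_{\bar\alpha}))=G(v)+O(\ve^{3/2})$, and \eqref{T} gives
\begin{equation}\label{E}
|E(v)|\le C\ve^{3/4},\qquad v\cdot E(v)=\lambda\kappa(v)+O(\ve).
\end{equation}

\begin{lemma}\label{steps}
The solution given by Proposition \ref{glue} has the following properties.
\begin{itemize}
\item[(i)] If $\tau_\alpha=t\ve$, then $D_\alpha=d(f_\alpha)+O(\ve)$ and $n_\alpha=f_\alpha/|f_\alpha|+O(\ve)$. Moreover, on the annulus $\alpha$,
\begin{equation}\label{usmall}
|u|\le C\big(\ve r+\tau^{3/4}r^{1/2}\big)\qquad\text{for }r\le\delta/2 .
\end{equation}
\item[(ii)] If $\tau_\alpha=\ve$ and $|f_\alpha-v_\alpha|\le\ve^{1/2}$, then $D_\alpha=d(f_\alpha)+E(v_\alpha)+O(\ve)$.
\end{itemize}
\end{lemma}
\begin{proof}
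We work on the annulus $\alpha$, and now let $V$ stand for $(V_\alpha,V_{\bar\alpha})$. In case (i) put $V'=V$ and $u'=0$. In case (ii) let $V'$ and $u'$ be the data of the periodic solution with force $v_\alpha$, so that $|V-V'|\le C\ve^{1/2}$. Put $\hat u=u-u'$.

We first estimate $\nabla\hat u$. Let $\Delta_A=(A_{n_\alpha})_{ij}\partial_{ij}$ and $S_V=\cN(V,0)$. For $2R\tau\le r\le\delta$ we have
\[
|\nabla U_V|+r|\nabla^2U_V|\le C(r+\tau/r),\qquad r|\nabla u|+r^2|\nabla^2u|\le C\ve r^{3/4}.
\]
By \eqref{graph}, the equation $H_F=2$ therefore gives
\[
r^2\Delta_Au=S_V+O\big(\ve r^{7/4}+\ve\tau r^{-1/4}+\ve^2r^{1/2}\big).
\]
In case (i), $|S_V|\le C\tau r$ and $\tau^{3/4}\le\ve$. In case (ii), $u'$ satisfies the same equation with $V'$ in place of $V$. We have $|S_V-S_{V'}|\le C\ve^{3/2}r$, and changing the coefficients of $\Delta_A$ costs $O(\ve^{3/2}r^{3/4})$. Since $r\ge\tau\ge\ve^2$, in both cases
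\[
r^2|\Delta_A\hat u|\le C\ve\big(r^{7/4}+\tau^{1/4}r^{1/2}\big).
\]
Split $\Delta_A\hat u$ into two parts according to the two terms on the right, and extend them by zero. Subtract from $\hat u$ the solutions given by \eqref{potential} with $\mu=7/4$ and $\mu=1/2$. What remains is $\Delta_A$-harmonic, and its gradient is $O(\ve r^{-1/4})$. After a linear change of variables, its complex gradient is holomorphic. Cauchy's formula over the two boundary curves bounds it by $C(\ve+\ve\tau^{3/4}/r)$ for $4R\tau\le r\le\delta/2$. We conclude that
\begin{equation}\label{gradient}
|\nabla\hat u|\le C\ve\big(1+\tau^{1/4}r^{-1/2}\big),\qquad R\tau\le r\le\delta/2,
\end{equation}
where for $r\le4R\tau$ we use \eqref{crude} directly. In case (i) we integrate from $r=R\tau$, where $|u|\le C\ve\tau^{3/4}$. Since $\ve\le\tau^{1/2}$, this gives \eqref{usmall}.

Next we locate $n_\alpha$. Let $\tau\Phi(V,u)\in\R^2$ be the component orthogonal to $n_\alpha$ of the flux of the graph of $U_V+u$ along the circle $r=\sqrt\tau$. On this circle $|\nabla(U_V+u)|\le C\sqrt\tau$, and $|\nabla\hat u|\le C\ve$ by \eqref{gradient}. Formula \eqref{hflux} gives
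\[
|\Phi(V,u)-\Phi(V,u')|\le C\ve .
\]
The function $U_V+u'$ is the sum of the even function $-\frac12|y|_{n_\alpha}^2-\tau a_\alpha\log|y|_{n_\alpha}$ and a remainder. On our circle the gradient of the remainder is $O(\tau^{7/8})$, and so is its derivative in $V$. For an even function, the terms written out in \eqref{hflux} integrate to zero. The cubic term contributes $O(\tau)$ to $\Phi$. Hence
\[
|\Phi(\cdot,u')|+|D_V\Phi(\cdot,u')|\le C\tau^{7/8}.
\]

By conservation of flux, $\Phi(V,u)$ is the projection of $f_\alpha$ to $n_\alpha^\perp$. In case (i) it is $O(\ve+\tau^{7/8})=O(\ve)$. So $n_\alpha=f_\alpha/|f_\alpha|+O(\ve)$, and the same holds for $\bar\alpha$. As $\tau\log(1/\tau)\le\ve$, assertion (i) follows from \eqref{T}.

In case (ii) we get $\Phi(V,u)=\Phi(V',u')+O(\ve)$, and both vectors are $O(\ve^{7/8})$. The second is the projection of $v_\alpha$ to $(n'_\alpha)^\perp$. The lengths $|f_\alpha|$ and $|v_\alpha|$ differ by $O(\ve^{1/2})$, and so do the identifications of the two planes with $\R^2$. Therefore
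\[
n_\alpha-\frac{f_\alpha}{|f_\alpha|}=n'_\alpha-\frac{v_\alpha}{|v_\alpha|}+O(\ve),
\qquad
\xi(n_\alpha)-\xi(f_\alpha)=\xi(n'_\alpha)-\xi(v_\alpha)+O(\ve).
\]
The other terms in \eqref{T} differ for the two solutions by $O(\ve+\lambda\ve^{1/2})=O(\ve)$. Subtracting the corresponding identity for $\bar\alpha$ proves (ii).
\end{proof}

\subsection{Closing the cycles}\label{sec:close}

Let $N=\lceil1/\ve\rceil$, and let $\ell_e$ be the length of the edge $e$ in the norm $|\cdot|_K$. On the rays, and on the edges created when a ray was cut, we take $f_\alpha=v_\alpha$. For those edges we put $N_e=\lfloor N\ell_e\rfloor$. They lie on no cycle, and when $g=0$ there is nothing more to choose. It remains to treat the triangle and its chords.

\begin{proposition}\label{close}
Let $g\ge1$. For small $\ve$ there are integers $N_e$ with $N_e/N\to\ell_e$, and there is $f$ satisfying \eqref{balance} with $|f-v|\to0$, such that the steps add up to zero around every cycle. If two links $\alpha,\beta$ issue from a vertex of $\Gamma$ in the directions of an exceptional pair, then
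\begin{equation}\label{gap}
|D_\alpha-D_\beta|_K\ge1+c\lambda .
\end{equation}
\end{proposition}
\begin{proof}
Orient side $i$ along $d_i$, and the chords along $d_2$. Write $E_i=E(v_i)$ and $\kappa_i=\kappa(v_i)$.

\emph{Step 1. A model configuration.} Given $z,q_1,\dots,q_{g-1}\in\R^3$, assign vectors $f^0_e$ to the edges as follows:
\[
\begin{aligned}
&v_1+z+t\sum_{l\ge j}q_l\ \text{ on }P_{j-1}P_j,\qquad&&v_2+z\ \text{ on }P_gP'_g,\\
&v_3+z+t\sum_{l\ge j}q_l\ \text{ on }P'_jP'_{j-1},&&tq_j\ \text{ on }P_jP'_j\quad(j<g).
\end{aligned}
\]
Together with the forces of the three rays, they are balanced at every vertex. For an edge $e$ of side $i$ put
\[
L_e=\frac{\ell_e}{1+\lambda\kappa_i},\qquad E_e=E_i,\qquad y_e=L_e\big(d(f^0_e)+E_e\big).
\]
Let $y^{(j)}=-\sum_{l\le j}(y_{P_{l-1}P_l}+y_{P'_lP'_{l-1}})$. This is the displacement from $P_j$ to $P'_j$ by way of $P_0$. We impose the equations
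\[
y_{P_gP'_g}=y^{(g)},\qquad q_j=\nabla\big(\tfrac12|\cdot|_K^2\big)(y^{(j)})\quad(j<g).
\]
Regard $t,\lambda,E_1,E_2,E_3$ as independent parameters. When they vanish, $z=0$ and $q_j=jv_2$ is a solution. The Jacobian there is block triangular. Its diagonal blocks are identity matrices and $g\sum_iD^2G(v_i)$, which is positive definite. By the implicit function theorem and \eqref{E}, there is a solution with $|z|+|q_j-jv_2|\le C\ve^{3/4}$.

For the $j$-th chord put $L_e=|y^{(j)}|_K$, $E_e=0$ and $y_e=y^{(j)}$. Then $y_e=L_e(d(f^0_e)+E_e)$ for all edges, and these vectors add up to zero around every cycle. We set $N_e=\lfloor NL_e\rfloor$.

\emph{Step 2. The exact solution.} Let $\mathcal Z$ be the space of families $\zeta=(\zeta_e)$ of vectors, indexed by the edges of the triangle and the chords, which are balanced at every vertex. A family of vectors is orthogonal to $\mathcal Z$ exactly when it adds up to zero around every cycle.

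For $\zeta\in\mathcal Z$ with $|\zeta|\le\varrho t/2$, prescribe $f_\alpha=f^0_e+\zeta_e$ along the sides and $f_\alpha=(f^0_e+\zeta_e)/t$ along the chords. Then \eqref{balance} holds and Lemma \ref{steps} applies. Let $Y_e(\zeta)$ be $N^{-1}$ times the sum of the steps along $e$. It is continuous in $\zeta$, and
\begin{equation}\label{Y}
Y_e(\zeta)=L_e\big(d(f^0_e+\zeta_e)+E_e\big)+O(\ve).
\end{equation}
We may assume that $\varrho$ is small enough for \eqref{mono} to apply. Since $\sum\zeta_e\cdot y_e=0$, we get
\[
\sum_e\zeta_e\cdot Y_e(\zeta)\ge c\sum_e\Big|\zeta_e\times\frac{f^0_e}{|f^0_e|}\Big|^2-C\ve|\zeta| .
\]

We claim that the last sum is at least $c|\zeta|^2$. As $\ve\to0$, the directions of the $f^0_e$ tend to those of the forces in $\Gamma$. So it suffices to show that $\zeta=0$ if each $\zeta_e$ is parallel to the force of $e$. At $P_g$ and at $P'_g$ only two of our edges meet, and their forces are not parallel. Hence $\zeta$ vanishes on these edges. After removing them, the same is true at $P_{g-1}$ and $P'_{g-1}$, and the claim follows by induction.

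Thus $\sum\zeta_e\cdot Y_e\ge c|\zeta|^2-C\ve|\zeta|$. This is positive for $|\zeta|=\varrho t/2$, because $t\gg\ve$. By Brouwer's theorem, the projection of $Y(\zeta)$ to $\mathcal Z$ vanishes for some $\zeta$ in the ball. For this $\zeta$ all cycles close. The same inequality gives $|\zeta|\le C\ve$, and so $|f-v|\to0$.

\emph{Step 3. The gap.} Put $\sigma_i=(1+\lambda\kappa_i)^{-1}(d(v_i+z)+E_i)$. By Lemma \ref{steps}(ii), every step along side $i$ equals
\[
(1+\lambda\kappa_i)\sigma_i+O(t).
\]
We have $|x|_K=v_i\cdot x+O(|x-d_i|^2)$ and $v_i\cdot d(v_i+z)=1+O(|z|^2)$. Together with \eqref{E}, this gives $|\sigma_i|_K=1+O(\ve)$. On side $i$ we also have $y_e=\ell_e\sigma_i+O(t)$. Step 1 then gives
\[
\sigma_1+\sigma_2+\sigma_3=O(t),\qquad y^{(j)}=j\sigma_2+O(t).
\]
By \eqref{Y} and $|\zeta|\le C\ve$, we have $Y_e=y_e+O(\ve)$ on the sides. Since the cycles close, the same holds on the chords. The steps along one chord agree up to $O(\ve)$ by Lemma \ref{steps}(i). Hence each of them equals $\sigma_2+O(t)$.

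For an exceptional pair, therefore,
\[
\pm(D_\alpha-D_\beta)=(1+\lambda\kappa_i)\sigma_i+(1+\lambda\kappa')\sigma_j+O(t),
\]
where $\{i,j,l\}=\{1,2,3\}$ and $\kappa'$ is $\kappa_j$ or $0$. Let $\theta$ be the gradient of $|\cdot|_K$ at $-\sigma_l$. Then $G(\theta)=1$ and $\theta\to-v_l$, so $\theta\cdot\sigma_i\ge c$ and $\theta\cdot\sigma_j\ge c$ by \eqref{obtuse}. Multiplying by $\theta$ we obtain
\[
|D_\alpha-D_\beta|_K\ge|\sigma_l|_K+c\lambda-Ct\ge1+c\lambda-Ct .
\]
Since $t\ll\lambda$, this proves \eqref{gap}.
\end{proof}

\subsection{Embeddedness}

We now have an immersion $X:M\to\R^3$ with $H_F=2$, with the required topology and asymptotics. As $\ve\to0$ we have $|V-v|\to0$, and $D_\alpha=d(v_\alpha)+o(1)$ uniformly in $\alpha$. The following proposition completes the proof of Theorem \ref{main}.

\begin{proposition}
For small $\ve$ the map $X$ is a proper embedding. The same is true of the periodic solutions.
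\end{proposition}
\begin{proof}
The argument for the periodic solutions is a special case of the one that follows.

We first separate the Wulff shapes. Let $i,j$ be nodes at distance $l\ge2$ in $\cG$. Place the nodes on the dilated network $N\Gamma$, equally spaced along each edge and with unit $|\cdot|_K$-spacing along the rays. Each link is then a vector $d(v_\alpha)+o(1)$. So $x_j-x_i$ differs by $o(1)\,l$ from the difference of the corresponding points of $N\Gamma$. By (N3),
\begin{equation}\label{far}
|x_j-x_i|_K\ge cl .
\end{equation}
This is at least $2$ unless $l$ is bounded. If $l$ is bounded, the path from $i$ to $j$ contains at most one vertex of $\Gamma$. If it contains none in its interior, then $|x_j-x_i|_K=l+o(1)$. Otherwise $\pm(x_j-x_i)=ax-bx'+o(1)$, where $x\ne x'$ are outgoing directions at that vertex and $1\le a\le b$ are integers. By (N2),
\[
|ax-bx'|_K\ge b|x-x'|_K-(b-a)\ge a .
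\]
If $a=1$ and $b\ge2$, then $|x-bx'|_K>b-1\ge1$ by strict convexity. We conclude that $|x_j-x_i|_K\ge1+c$, unless $i$ and $j$ are the two neighbours of a vertex in an exceptional pair of directions. In that case $|x_j-x_i|_K\ge1+c\lambda$ by \eqref{gap}.

Let $M_i$ be the Wulff piece of node $i$ together with its annuli and the adjacent cores. Its image lies within $o(1)$ of $x_i+W$. For fixed $r_0>0$, the part where $r\ge r_0$ lies within $C(r_0)\ve$ of $x_i+W$, and $X-x_i$ converges there in $C^1$ to an embedding. In particular $X$ is proper, by \eqref{far}.

Suppose that $X(\mathsf p)=X(\mathsf p')$ along a sequence $\ve\to0$, with $\mathsf p\in M_i$, $\mathsf p'\in M_j$ and $\mathsf p\ne\mathsf p'$. Translate so that $x_i=0$ and pass to a subsequence. The nodes $i$ and $j$ are equal, adjacent, or exceptional neighbours of a vertex.

In the exceptional case the two limiting Wulff shapes meet at a single point. Their difference vector is parallel to the third of the directions $d_1,d_2,d_3$, so this point is not a puncture of either. Hence $r(\mathsf p)$ and $r(\mathsf p')$ are bounded below. The common image point is then within $C\ve$ of two bodies at distance at least $c\lambda$, which is impossible.

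In the other cases, suppose that $r(\mathsf p)$ is bounded below. Then the limit point is not a puncture of the Wulff shape of $i$. Adjacent Wulff shapes meet in the limit only at their common puncture, so $j=i$ and $r(\mathsf p')$ is bounded below as well. This contradicts the $C^1$ convergence to an embedding. By symmetry, $r(\mathsf p)\to0$ and $r(\mathsf p')\to0$, and the two points belong to the same neck.

Let this neck correspond to the link $\alpha$, put $n=f_\alpha/|f_\alpha|$, and use the coordinates of the catenoid. On the annulus $\alpha$, for $2R\tau\le r\le\delta/2$,
\[
X=y+\big(\omega_\alpha(y)+\tau c_\alpha(y/\tau)+u\big)n_\alpha .
\]
We have
\[
|n_\alpha-n|\le C\sqrt\tau,\qquad|u|\le C\big(\tau+\sqrt\tau\,r+\tau^{3/4}r^{1/2}\big).
\]
These follow from \eqref{crude} if $\tau=\ve$, and from Lemma \ref{steps}(i) if $\tau=t\ve$. By Young's inequality,
\[
X\cdot n\le-cr^2-c\tau\log(r/\tau)+C\big(\tau+\sqrt\tau\,r+\tau^{3/4}r^{1/2}\big)\le-c\tau\log(r/\tau)+C\tau .
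\]
The same bound holds for $-X\cdot n$ on the annulus $\bar\alpha$. So for a large fixed $R_1$, the parts $r\ge R_1\tau$ of the two annuli lie on opposite sides of the plane $n^\perp$. Each of them is a graph. Hence one of our two points has $r\le R_1\tau$, and the common image point is $O(\tau)$. Since $|X|\ge|y|$ on the annuli, both points lie in a region $r\le R_2\tau$ with $R_2$ fixed. On this region $X/\tau$ converges in $C^1$ to a compact part of $\mathcal C_{(v_\alpha,-v_\alpha)}$, which is embedded by Lemma \ref{catenoid}(ii). This is a contradiction.
\end{proof}

\end{document}
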